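# Relative-error Nyström approximation of symmetric indefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove relative-error nuclear-norm bounds for Nyström approximation of arbitrary real symmetric matrices, with no assumption on the spectrum. Every such matrix has at most $2r$ columns whose plain Nyström approximation is within a factor $O(\log r)$ of the best rank-$r$ error. These columns can be found in polynomial time. In contrast with the positive semidefinite case, the logarithm is necessary. Truncating the core matrix removes it: $O(r/\delta)$ columns then give a factor $1+\delta$. Finally, the algorithm of Nakatsukasa and Park with a Gaussian sketch of size $s\ge\alpha r$, for any fixed $\alpha>1$ and $s$ above a constant, has worst-case expected error ratio $1+\Theta(\sqrt{r/s})$. This answers the two questions left open in their paper.

## 1. Introduction

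Throughout, $A\in\mathbb R^{n\times n}$ is symmetric, $|A|=(A^2)^{1/2}$, and $1\le r\le s$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Singular values $\sigma_j$ are in decreasing order and padded with zeros. The matrix $[A]_r$ keeps the $r$ eigenvalues of largest modulus, and
$$\tau=\|A-[A]_r\|_*$$
is the optimal rank-$r$ error. We assume $\tau>0$, that is, $\operatorname{rank}A>r$.

Write $A_S$ for the principal submatrix on an index set $S$. If $A_S$ is invertible, the error of the **plain Nyström approximation** is
$$E(S)=A-A_{:,S}\,(A_S)^{-1}A_{S,:}.$$
We allow $S=\emptyset$, with $\det A_\emptyset=1$ and $E(\emptyset)=A$.

For a sketch $X\in\mathbb R^{n\times s}$, diagonalize the **core** $W=X^TAX=\sum_j\theta_ju_ju_j^T$, with $|\theta_1|\ge\dots\ge|\theta_s|$. For an index set $\mathcal I$, the **truncated Nyström approximation** is
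$$N_{\mathcal I}=\sum_{j\in\mathcal I,\ \theta_j\ne0}\frac{y_jy_j^T}{\theta_j},\qquad y_j=AXu_j .$$
It depends only on $X$ and $AX$.

For indefinite $A$, cancellation can make the core nearly singular and the error arbitrarily large. Nakatsukasa and Park [1] proposed the remedy
$$\widehat A=N_{\{1,\dots,r\}}=AX\,[W]_r^\dagger\,X^TA,\qquad s\approx1.5r .$$
They left two questions open.

1. Is there a column sampling scheme that guarantees a robust Nyström approximation of indefinite matrices?
2. Does $\widehat A$ satisfy a relative-error bound?

### 1.1 Best previous results

Put $\rho=(s+1)/(s+1-r)$.

**Positive semidefinite (psd) matrices.** Volume sampling of $s$ columns gives $\mathbb E\|E(S)\|_*\le\rho\tau$, which is essentially optimal [6, 7]. A Gaussian sketch of size $O(r/\delta)$ gives error $(1+\delta)\tau$ if the whole approximation, rather than the core, is truncated [5, 8]. A relative-error bound for $\widehat A$ is listed as unknown even for psd matrices in [1] and [5, Remark 1]. For psd matrices and large $s/r$, one can in fact be deduced from projection-cost preservation [9].

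**Indefinite matrices.**

- The theorem in [1] concerns a variant of $\widehat A$ built from the eigenvectors of $A$. It is conditional on an event that requires fast spectral decay, and its factor can be of order $\sqrt r$.
- Chen, Nakatsukasa, Narendran and Park [2] take the columns as given. They replace the core by the solution of a sketched least-squares problem, which uses further entries of $A$. Their nuclear-norm error is within a factor $O(\sqrt r)$ of that of the Frobenius-optimal core.
- Bhattacharjee, Musco and Rutkowski [3] prove additive spectral-norm bounds, $\varepsilon n\max|A_{ij}|$ or $\varepsilon\|A\|_F$, for truncated Nyström methods.
- Relative-error bounds are known with different row and column samples [15, 22], or with a core computed from all of $A$. They do not apply to the principal core $A_S$; see the survey [4, §12.7].

### 1.2 New results

**Theorem 1 (plain Nyström approximation).** Let $h=\sum_{j=1}^{r+s}1/j$.

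(a) There is a set $S$ with $|S|\le s$ and $A_S$ invertible such that
$$\|E(S)\|_*\le(1+10\rho^2h)\,\tau,\qquad \|E(S)\|_F\le10\rho^2\tau,\qquad \sigma_j(E(S))\le\frac{10\rho^2\tau}{j}\quad(j\ge1).$$
Given an eigendecomposition of $A$, a deterministic algorithm finds $S$ in a number of operations polynomial in $n$.

(b) Let $t=(s+1)/(6\rho^2\tau)$. Draw $S$ from the sets of size at most $s$, with probability proportional to $t^{|S|}|\det A_S|$. Then
$$\mathbb E\|E(S)\|_*\le(1+30\rho^2h)\,\tau,\qquad \mathbb E\|E(S)\|_F\le30\rho^2\tau .$$

**Theorem 2 (the logarithm is necessary).** There are absolute constants $c,r_0>0$ with the following property. If $r\ge r_0$ and $r\le s\le r^{5/4}$, there is a symmetric $A$ of order $2s$, with all principal minors nonzero, such that
$$\|E(S)\|_*\ge c\,\frac{\log r}{\log(2s/r)}\,\tau\qquad\text{for every }S\text{ with }|S|\le s .$$

So for any fixed ratio $s/r>1$, the optimal factor for plain Nyström approximation is $\Theta(\log r)$. For psd matrices it is $\Theta(1)$.

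Truncation closes this gap. For $0<\varepsilon\le1/3$ and $\mu>0$, call $X$ an **$(\varepsilon,\mu)$-embedding** if
$$(1-\varepsilon)|A|-\mu I\ \preceq\ |A|^{1/2}XX^T|A|^{1/2}\ \preceq\ (1+\varepsilon)|A|+\mu I. \tag{1}$$
This is a standard condition from the psd theory [11], applied to $|A|$.

**Theorem 3 (arbitrary sketches).** Let $X$ be an $(\varepsilon,\mu)$-embedding.

(a) Let $\gamma\ge3$ and $\mathcal I=\{j\le r:\|y_j\|\le\gamma|\theta_j|\}$. Then
$$\|A-N_{\mathcal I}\|_*\le(1+9\varepsilon)\tau+(160+\gamma^2)\,r\mu .$$

(b) Let $\mathcal I=\{j:|\theta_j|>\mu\}$. Then
$$\|A-N_{\mathcal I}\|\le52\mu,\qquad \|A-[N_{\mathcal I}]_r\|_*\le\tau+208\,r\mu .$$

Rule (a) is the algorithm of [1] with one added test, which needs no knowledge of $\varepsilon$, $\mu$ or $\tau$.

**Corollary 4 (column selection).** Let $0<\delta\le1$. Rule (b) gives a symmetric approximation of rank at most $r$, with error at most $(1+\delta)\tau$, from $O(r/\delta)$ weighted columns of $A$. Rule (a) does so from $O(r/\delta^2)$ weighted columns. The columns can be chosen deterministically in polynomial time. Independent sampling by the ridge leverage scores of $|A|$ also works, with probability $0.99$ and a logarithmic factor more columns.

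For Gaussian sketches the added test is unnecessary, and any fixed oversampling ratio suffices.

**Theorem 5 (the Nakatsukasa–Park algorithm).** Fix $\alpha>1$. Let $s\ge\alpha r$, and let $X$ have independent $N(0,1/s)$ entries. There are $c,C,s_0>0$, depending only on $\alpha$, such that:

(a) For every symmetric $A$ and $x\ge C$, $\ \mathbb P\{\|A-\widehat A\|_*>x\tau\}\le x^{-cs}$.

(b) If $s\ge s_0$, then for every symmetric $A$,
$$\mathbb E\|A-\widehat A\|_*\le\bigl(1+C\sqrt{r/s}\bigr)\tau .$$

(c) Some positive definite $A$ has $\mathbb E\|A-\widehat A\|_*\ge(1+c\sqrt{r/s})\,\tau$.

We use the following fact repeatedly. It follows by evaluating in an eigenbasis of $M$:
$$-P\preceq M\preceq P\quad\Longrightarrow\quad\|M\|\le\|P\|\ \text{ and }\ \|M\|_*\le\operatorname{tr}P. \tag{2}$$

## 2. Proof of Theorem 1

We adapt the maximum-volume principle [12]. As in Mehrmann and Poloni [13], we compare principal minors of all sizes. Weights chosen from the tail of $A$ control the size of $S$. The characteristic polynomial on the imaginary axis then turns bounds on principal minors into bounds on singular values.

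### 2.1 Preliminaries

For symmetric $M$ and $u>0$, define
$$\Phi_M(u)=|\det(I+\mathrm iuM)|=\prod_j\bigl(1+u^2\sigma_j(M)^2\bigr)^{1/2},\qquad Z_M(u)=\sum_Tu^{|T|}|\det M_T| .$$
The product formula and the expansion in principal minors give, for every $j$,
$$\max\bigl\{u^j\sigma_1(M)\cdots\sigma_j(M),\ u\|M\|_F\bigr\}\le\Phi_M(u)\le Z_M(u). \tag{3}$$

The matrix $E(S)$ vanishes on the rows and columns in $S$. The identities of Schur and Jacobi read
$$\begin{aligned}\det A_{S\cup T}&=\det A_S\,\det E(S)_T&&(T\cap S=\emptyset),\\ \det A_{S\setminus T}&=\det A_S\,\det\bigl((A_S)^{-1}\bigr)_T&&(T\subseteq S).\end{aligned} \tag{4}$$

Put $R=A-[A]_r$. If $|S|\le s$, then $E(S)-R$ has rank at most $r+s$. Hence $\sigma_{r+s+j}(E(S))\le\sigma_j(R)$, and
$$\|E(S)\|_*\le\tau+\sum_{j\le r+s}\sigma_j(E(S)). \tag{5}$$

Let $d_1,\dots,d_n$ be positive numbers with $d_i\ge e_i^T|R|e_i$. These lower bounds sum to $\tau$. Put $D=\operatorname{diag}(d_i)$ and
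$$F(S)=D_S^{1/2}(A_S)^{-1}D_S^{1/2}.$$

**Lemma 6.** If $A_S$ is invertible and $|S|=k=r+q$ with $q\ge1$, then
$$\sigma_1(F(S))\cdots\sigma_q(F(S))\ge(q/k)^q .$$

*Proof.* The matrix $F(S)^{-1}$ is the sum of a matrix of rank at most $r$ and $D_S^{-1/2}R_SD_S^{-1/2}$. Since $-|R|\preceq R\preceq|R|$, (2) bounds the nuclear norm of the second term by $k$. So the $q$ smallest singular values of $F(S)^{-1}$ sum to at most $k$. By the AM–GM inequality, their product is at most $(k/q)^q$. ∎

A similar step appears in Chebyshev-norm cross approximation; see [14, Remark 8].

For positive weights $w_i$, write $w(T)=\prod_{i\in T}w_i$.

**Lemma 7.** Let $M$ be symmetric of order $m$, let $w_1,\dots,w_m>0$, and let $u>0$. With $2m$ determinant evaluations one can find $T$ such that
$$\frac{|\det M_T|}{w(T)}\ge\frac{\Phi_M(u)}{\prod_j(1+uw_j)} .$$

*Proof.* The right side is the modulus of the determinant whose $j$th row is the convex combination
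$$\frac1{1+uw_j}\,e_j^T+\frac{uw_j}{1+uw_j}\cdot\frac{\mathrm i\,M_{j,:}}{w_j}.$$
The modulus of a determinant is convex in each row. Replace the rows one at a time by whichever of $e_j^T$ and $\mathrm iM_{j,:}/w_j$ gives the larger modulus. The modulus never decreases. Let $T$ be the set of rows where the second choice was made. ∎

Let $\omega=\sum_jw_j$. To **test** $(M,w)$ means to run Lemma 7 with $u=j/\omega$ for $j=1,\dots,m$. The test *succeeds* if it finds $T$ with $|\det M_T|>1.1\,w(T)$. If it fails, then $\Phi_M(j/\omega)\le1.1e^j<3^j$ for all these $j$. By (3), failure therefore implies
$$\sigma_1(M)\cdots\sigma_j(M)<(3\omega/j)^j\quad(1\le j\le m),\qquad\|M\|_F<3\omega. \tag{6}$$

### 2.2 Part (a)

Set
$$d_i=e_i^T|R|e_i+\frac{\tau}{9n},\qquad w_i=3\rho^2d_i,\qquad f(S)=\frac{|\det A_S|}{w(S)} .$$
Then $3\sum_iw_i=10\rho^2\tau$. Also $f(S)=|\det B_S|$, where $B=\operatorname{diag}(w)^{-1/2}A\operatorname{diag}(w)^{-1/2}$.

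**Algorithm.** Obtain an initial $S$ by applying Lemma 7 to $B$, with unit weights and $u=1$. Then repeat the following moves until neither applies. Tests on empty matrices are skipped.

1. Test $E(S)_{S^c}$ with weights $(w_i)_{i\notin S}$. On success, replace $S$ by $S\cup T$.
2. Test $3\rho^2F(S)$ with unit weights. On success, replace $S$ by $S\setminus T$.

*Running time.* Every set $S'$ satisfies $f(S')\le\sigma_1(B)\cdots\sigma_{|S'|}(B)\le\Phi_B(1)$. The initial set has $f(S)\ge2^{-n}\Phi_B(1)>0$. By (4), each move multiplies $f$ by more than $1.1$. So $A_S$ stays invertible and there are at most $8n$ moves. A naive implementation uses $O(n^6)$ operations.

*Size.* Suppose the final set has size $k=r+q$ with $q\ge1$. Lemma 6 and (6), applied to the second test, give
$$(3\rho^2q/k)^q<(3k/q)^q .$$
Thus $k/(k-r)>\rho$. The function $x\mapsto x/(x-r)$ decreases on $(r,\infty)$ and equals $\rho$ at $s+1$. Hence $k\le s$.

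*Error.* Applying (6) to the first test gives $\sigma_j(E(S))\le10\rho^2\tau/j$ and $\|E(S)\|_F\le10\rho^2\tau$. The nuclear-norm bound follows from (5). ∎

### 2.3 Part (b)

First draw $S$ from all subsets, with probability $t^{|S|}|\det A_S|/Z_A(t)$. We condition on $|S|\le s$ at the end.

By Jacobi's identity, for $v>0$,
$$\mathbb E\,Z_{F(S)}(v)\le\frac1{Z_A(t)}\sum_S\sum_{T\subseteq S}t^{|S\setminus T|}|\det A_{S\setminus T}|\prod_{i\in T}(tvd_i)\le\prod_i(1+tvd_i).$$
Take $v=6\rho$ and put $p=s+1-r$, so that $tv\tau=p$. If $|S|>s$, then $(|S|-r)/|S|\ge1/\rho$. Lemma 6 and (3) then give $Z_{F(S)}(v)\ge6^{|S|-r}$. Letting $d_i\downarrow e_i^T|R|e_i$, we obtain $\mathbb E[6^{|S|-r}\mathbf 1_{|S|>s}]\le e^p$. Therefore
$$\mathbb E\bigl[6^{|S|-s}\mathbf 1_{|S|>s}\bigr]\le e^p6^{1-p}\le e. \tag{7}$$
In particular, $\mathbb P\{|S|\le s\}\ge1-e/6$.

The function $x\mapsto\mathbb E(1+x)^{\max(|S|-s,0)}$ is convex. It equals $1$ at $x=0$, and by (7) it is at most $1+e<6$ at $x=5$. So it is at most $1+x$ on $[0,5]$, and
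$$\mathbb E(1+x)^{|S|}\le(1+x)^{s+1}\qquad(0\le x\le5).$$

Put $L=(s+1)/t=6\rho^2\tau$. For $0<u\le5t$, Schur's identity gives
$$\mathbb E\,Z_{E(S)}(u)\le\frac{Z_A(t+u)}{Z_A(t)}=\mathbb E(1+u/t)^{|S|}\le e^{uL}.$$
For $j\le r+s$, take $u=j/L\le2t$. By (3), $\mathbb E\,\sigma_j(E(S))^j\le(eL/j)^j$, so Jensen's inequality gives $\mathbb E\,\sigma_j(E(S))\le eL/j$. Taking $u=1/L$ gives $\mathbb E\|E(S)\|_F\le eL$.

Conditioning on $|S|\le s$ multiplies these bounds by at most $(1-e/6)^{-1}$. Since $6e/(1-e/6)<30$, (5) finishes the proof. ∎

## 3. Proof of Theorem 2

Let $n=2s$, and let $G$ be a symmetric matrix of order $n$ with density proportional to $\exp(-\|G\|_F^2/4)$. This is the Gaussian orthogonal ensemble (GOE). Take $A=G^{-1}$. Almost surely all principal minors of $G$, and hence of $A$, are nonzero. By block inversion,
$$\|E(S)\|_*=\|(G_T)^{-1}\|_*,\qquad T=S^c .$$

Let $\phi_\eta(x)=1/\max(|x|,\eta)$. For $|T|=m$, put
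$$L_\eta(T)=\frac1m\operatorname{tr}\phi_\eta(G_T/\sqrt m).$$
The matrix $G_T$ is a GOE matrix of order $m$. By Bai's theorem [16], the expected spectral distribution function of $G_T/\sqrt m$ is uniformly within $O(m^{-1/4})$ of that of the semicircle density $\sqrt{4-x^2}/(2\pi)$. The total variation of $\phi_\eta$ is $2/\eta$. Integrating by parts,
$$\mathbb EL_\eta(T)=\frac2\pi\log\frac1\eta+O(1)\qquad\text{uniformly for }m^{-1/4}\le\eta\le1. \tag{8}$$

*Every Nyström error is large.* Take $\eta=n^{-1/8}$ and $m\ge n/2$. By the Hoffman–Wielandt inequality, $L_\eta(T)$ is a $1/(m\eta^2)$-Lipschitz function of $G_T$ in the Frobenius norm. Gaussian concentration gives
$$\mathbb P\{L_\eta(T)<\mathbb EL_\eta(T)-1\}\le e^{-m^2\eta^4/4}\le e^{-n^{3/2}/16}.$$
There are at most $2^n$ sets $T$. So with probability $1-o(1)$, all $T$ with $|T|\ge s$ satisfy
$$\|(G_T)^{-1}\|_*\ge\sqrt m\,L_\eta(T)\ge c_1\sqrt n\log n. \tag{9}$$

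*The optimal error is small.* Now take $\eta=r/(4n)$. Since $r\ge s^{4/5}$, (8) applies for large $r$. The expected number of eigenvalues of $G/\sqrt n$ in $[-\eta,\eta]$ is at most
$$2\eta n/\pi+O(n^{3/4})\le r/4 .$$
Apply Markov's inequality twice. With probability at least $1/2$, this interval contains at most $r$ eigenvalues and $L_\eta(\{1,\dots,n\})\le C_1\log(2s/r)$. Discarding the corresponding eigenvalues of $A$ gives
$$\tau\le\sqrt n\,L_\eta(\{1,\dots,n\})\le C_1\sqrt n\log(2s/r). \tag{10}$$

For large $r$, (9) and (10) hold together with positive probability. ∎

## 4. Proofs of Theorem 3 and Corollary 4

Write $\Sigma=|A|$ and $J=\operatorname{sign}(A)$, with $\operatorname{sign}(0)=1$. Then $J^2=I$, $J\Sigma J=\Sigma$ and $A=\Sigma^{1/2}J\Sigma^{1/2}$. Put
$$Y=\Sigma^{1/2}X,\qquad K=YY^T,\qquad H=Y^TY=X^T|A|X,\qquad a=\sqrt{\frac{1+\varepsilon}{1-\varepsilon}} .$$
Then $W=Y^TJY$ and $a^2\le1+3\varepsilon\le2$. Condition (1) says $\pm(K-\Sigma)\preceq\varepsilon\Sigma+\mu I$.

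### 4.1 Cancellation in the core is limited

The key lemma says that $|X^TAX|$ is close to $X^T|A|X$.

**Lemma 8.** We have $H\preceq a|W|+3\mu I$ and $|W|\preceq aH+3\mu I$. Moreover, $\|y_j\|\le3|\theta_j|$ whenever $|\theta_j|\ge\mu$.

*Proof.* From (1) and $J\Sigma J=\Sigma$,
$$K\preceq a^2JKJ+3\mu I,\qquad JKJ\preceq a^2K+3\mu I .$$
Multiply by $Y^T$ on the left and $Y$ on the right:
$$H^2\preceq a^2W^2+3\mu H,\qquad W^2\preceq a^2H^2+3\mu H .$$
Completing squares gives
$$(H-\tfrac32\mu I)^2\preceq(a|W|+\tfrac32\mu I)^2,\qquad W^2\preceq(aH+\tfrac32\mu I)^2 .$$
The square root is operator monotone, so the first two claims follow.

For the last claim, use $y_j=\Sigma^{1/2}JYu_j$ and $\Sigma\preceq\frac32(K+\mu I)$. If $|\theta_j|\ge\mu$, then
$$\|y_j\|^2\le\tfrac32\bigl(\theta_j^2+\mu\,u_j^THu_j\bigr)\le\tfrac32(1+a+3)\,\theta_j^2\le9\theta_j^2. \qquad∎$$

### 4.2 A psd majorant for the error

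Let $\mathcal I$ be any set of indices with $|\theta_j|>\mu$. Collect the corresponding eigenvectors in $U$ and eigenvalues in the diagonal matrix $\Theta$. Define
$$M=J-JYU\Theta^{-1}U^TY^TJ,\qquad\text{so that}\qquad A-N_{\mathcal I}=\Sigma^{1/2}M\Sigma^{1/2}.$$
Using $WU=U\Theta$, direct multiplication gives
$$MJM=M,\qquad MY=JY(I-UU^T). \tag{11}$$
The first identity implies $-M^2\preceq M\preceq M^2$. So by (2),
$$\|A-N_{\mathcal I}\|\le\|M\Sigma M\|,\qquad\|A-N_{\mathcal I}\|_*\le\operatorname{tr}(\Sigma M^2). \tag{12}$$
By Lemma 8,
$$\|M\|\le1+\bigl\||\Theta|^{-1/2}U^THU|\Theta|^{-1/2}\bigr\|\le4+a,\qquad\text{so}\qquad\|M\|^2\le30. \tag{13}$$

### 4.3 Theorem 3(b)

Take $\mathcal I=\{j:|\theta_j|>\mu\}$ and $N=N_{\mathcal I}$. By (11) and Lemma 8,
$$\|MKM\|=\|(I-UU^T)H(I-UU^T)\|\le4.5\mu .$$
Then (12), (13) and $\Sigma\preceq\frac32(K+\mu I)$ give
$$\beta:=\|A-N\|\le\tfrac32(4.5+30)\mu\le52\mu .$$

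Let $Q$ project onto $r$ dominant eigenvectors of $N$, and let $Q'=I-Q$. Then
$$A-[N]_r=Q'AQ'+(A-N)Q+Q(A-N)Q' .$$
Each of the last two terms has nuclear norm at most $r\beta$. By the pinching inequality, $\|Q'AQ'\|_*\le\|A\|_*-\|QAQ\|_*$. By the triangle and Weyl inequalities,
$$\|QAQ\|_*\ge\|[N]_r\|_*-r\beta\ge\|[A]_r\|_*-2r\beta .$$
Hence $\|A-[N]_r\|_*\le\tau+4r\beta$. ∎

### 4.4 Theorem 3(a)

Apply §4.2 to $\mathcal I_0=\{j\le r:|\theta_j|>\mu\}$, and put $x=\operatorname{tr}(\Sigma M^2)$. The argument follows the pattern of projection-cost preservation [9], with $M^2$ in place of an orthogonal projector.

**Step 1: pass from $\Sigma$ to $K$.** Let $\Pi$ project onto the orthogonal complement of the $r$ dominant eigenvectors of $A$, so $\operatorname{tr}(\Sigma\Pi)=\tau$. Let $\mathcal L$ be spanned by those $r$ eigenvectors and the columns of $YU$ and $JYU$.

The space $\mathcal L$ is $J$-invariant and has dimension at most $3r$. On $\mathcal L^\perp$ we have $M=J$, and hence $M^2=I$. Let $\Pi_0$ project onto $\mathcal L^\perp$, and set $B=M^2-\Pi_0$ and $\Pi'=\Pi-\Pi_0$. Then $0\preceq B\preceq M^2$, and $\operatorname{tr}B\le90r$ by (13). Also $\Pi'\preceq\Pi$ is a projector of rank at most $2r$. By (1),
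$$\operatorname{tr}((\Sigma-K)B)\le\varepsilon x+90r\mu,\qquad\operatorname{tr}((K-\Sigma)\Pi')\le\varepsilon\tau+2r\mu .$$
Since $M^2-\Pi=B-\Pi'$,
$$x-\tau\le\operatorname{tr}\bigl(K(M^2-\Pi)\bigr)+\varepsilon(x+\tau)+92r\mu. \tag{14}$$

**Step 2: pass to the sketch space.** Let $P$ project onto $u_1,\dots,u_r$, and let $P_*$ project onto $r$ dominant eigenvectors of $H$. By (11), $\operatorname{tr}(KM^2)=\operatorname{tr}(H(I-UU^T))$. The matrices $K$ and $H$ have the same nonzero eigenvalues, so Ky Fan's principle gives $\operatorname{tr}(K\Pi)\ge\operatorname{tr}(H(I-P_*))$. Lemma 8 gives $\operatorname{tr}(H(P-UU^T))\le4.5r\mu$. Thus
$$\operatorname{tr}\bigl(K(M^2-\Pi)\bigr)\le\operatorname{tr}\bigl(H(P_*-P)\bigr)+4.5r\mu. \tag{15}$$

**Step 3: compare $P$ with $P_*$.** Let $\widehat P$ project onto the sum of their ranges. Both $\widehat P-P$ and $\widehat P-P_*$ are projectors of rank at most $r$. By (1),
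$$z:=\operatorname{tr}\bigl(H(\widehat P-P_*)\bigr)\le\sum_{j=r+1}^{2r}\sigma_j(K)\le\tfrac43\tau+r\mu .$$
Now use Lemma 8, then the optimality of $P$ for $|W|$, then Lemma 8 again:
$$\begin{aligned}\operatorname{tr}\bigl(H(\widehat P-P)\bigr)&\le a\operatorname{tr}\bigl(|W|(\widehat P-P)\bigr)+3r\mu\\&\le a\operatorname{tr}\bigl(|W|(\widehat P-P_*)\bigr)+3r\mu\ \le\ a^2z+7.5r\mu .\end{aligned}$$
Subtracting $z$ gives
$$\operatorname{tr}\bigl(H(P_*-P)\bigr)\le3\varepsilon z+7.5r\mu\le4\varepsilon\tau+8.5r\mu. \tag{16}$$

**Step 4: conclude.** Together, (14)–(16) give $(1-\varepsilon)x\le(1+5\varepsilon)\tau+105r\mu$. By (12),
$$\|A-N_{\mathcal I_0}\|_*\le(1+9\varepsilon)\tau+160r\mu .$$
By Lemma 8, the set $\mathcal I$ in the theorem contains $\mathcal I_0$. Each of the at most $r$ further terms of $N_{\mathcal I}$ has nuclear norm $\|y_j\|^2/|\theta_j|\le\gamma^2|\theta_j|\le\gamma^2\mu$. ∎

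### 4.5 Corollary 4

Put $\lambda=\mu/\varepsilon$ and $\Psi=\bigl(|A|(|A|+\lambda I)^{-1}\bigr)^{1/2}$. Condition (1) is equivalent to
$$\|\Psi(XX^T-I)\Psi\|\le\varepsilon. \tag{17}$$
We have $\|\Psi\|\le1$ and $\|\Psi\|_F^2\le k:=r+\tau/\lambda$. For such $\Psi$, the following results are known.

- **(F1)** A deterministic polynomial-time algorithm finds a weighted column selection matrix $X$ with $O(k/\varepsilon^2)$ columns that satisfies (17) [10].
- **(F2)** Let the columns of $X$ be independent, each equal to $e_i/\sqrt{sp_i}$ with probability $p_i\propto(\Psi^2)_{ii}$. Then $s=O(k\varepsilon^{-2}\log(2k))$ suffices for (17) with probability $0.99$ (see [11] and [19, Ch. 7]). The numbers $(\Psi^2)_{ii}$ are the ridge leverage scores of $|A|$.
- **(F3)** If $X$ has independent $N(0,1/s)$ entries, then $(\mathbb E\|\Psi(XX^T-I)\Psi\|^2)^{1/2}\le C(\sqrt{k/s}+k/s)$ [17].

For rule (b), take $\varepsilon=1/3$ and $\mu=\delta\tau/(208r)$, so $k=O(r/\delta)$. For rule (a), take $\gamma=3$, $\varepsilon=\delta/178$ and $\mu=\varepsilon\tau/r$, so $k=2r$. Apply (F1) or (F2), and then Theorem 3, padding $X$ with zero columns if it has fewer than $r$. ∎

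## 5. Proof of Theorem 5

In this section constants depend only on $\alpha$. Padding $A$ with zeros, we may assume $n\ge s$. Define
$$\Gamma=\max_{j\le r}\frac{\|y_j\|}{|\theta_j|},\qquad\Xi=\frac{\|A-\widehat A\|_*}{\tau},$$
with $\Gamma=\infty$ if $\theta_r=0$.

**Proposition 9.** There are $c,C>0$ and $\kappa_0\ge2$ such that, for every $\kappa\ge\kappa_0$,
$$\mathbb P\{\max(\Gamma,\Xi)>\kappa^C\}\le\kappa^{-cs}.$$

The point is that $|\theta_r|$ cannot be much smaller than the contribution of $A-[A]_r$ to the sketch. We prove this by leaving out one column of $X$, a device used for Wegner estimates in random matrix theory [21].

### 5.1 Proof of Proposition 9

Write $f\lesssim g$ for $f\le\kappa^Cg$. Set
$$p=s-r,\qquad\ell=\lceil p/2\rceil,\qquad k=r+\ell .$$
Both $\ell$ and $s-k+1$ are at least $p/2\ge cs$. Let $V_j$ hold the $j$ dominant eigenvectors of $A$. Put $R=A-[A]_r$ and $R'=A-[A]_k$.

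Let $x_i$ be the $i$th column of $X$, and let $X^{(i)}$ be $X$ without it. Let $Q_i\in\mathbb R^{(s-1)\times p}$ hold orthonormal eigenvectors of $W^{(i)}=(X^{(i)})^TAX^{(i)}$ for its $p$ eigenvalues of smallest modulus. Choose $Q_i$ as a function of $X^{(i)}$. Then $B_i=AX^{(i)}Q_i$ is independent of $x_i$.

**Good events.** For $\kappa\ge\kappa_0$, the following hold together with probability at least $1-\kappa^{-cs}$.

- **(G1)** All $k$ singular values of $V_k^TX$ lie in $[\kappa^{-1},\kappa]$.
- **(G2)** For $M\in\{R',R'^2\}$, $\ \|X^TMX-s^{-1}(\operatorname{tr}M)I\|\le\kappa(\|M\|_F/\sqrt s+\|M\|)$.
- **(G3)** $\sigma_\ell(B_i)\le\kappa\|B_i^Tx_i\|$ for every $i$.
- **(G4)** $\operatorname{tr}(X^T|R|X)\le\kappa\tau$.

Here are the failure probabilities.

The lower bound in (G1) fails with probability at most $\bigl(es/((s-k+1)\kappa)\bigr)^{s-k+1}$ [18, Prop. A.3]. The upper bound fails with probability at most $e^{-s(\kappa-2)^2/2}$.

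For (G2), apply the Hanson–Wright inequality on a $1/4$-net of the unit sphere in $\mathbb R^s$ [20, Chs. 4 and 6]. This gives failure probability at most $4\cdot9^se^{-c\kappa s}$.

For (G3), condition on $X^{(i)}$. Then $\|B_i^Tx_i\|^2$ stochastically dominates $\sigma_\ell(B_i)^2\chi^2_\ell/s$. So (G3) fails with probability at most $s\bigl(es/(\ell\kappa^2)\bigr)^{\ell/2}$.

For (G4), $\operatorname{tr}(X^T|R|X)/\tau$ is a convex combination of $\chi_s^2/s$ variables. Since $\mathbb Ee^{\chi^2_s/4}=2^{s/2}$, Jensen's and Markov's inequalities give failure probability at most $2^{s/2}e^{-\kappa s/4}$.

From now on assume (G1)–(G4), and put $\eta=|\theta_r|$.

**Step 1: a large subspace on which $AX$ is small.** The projector onto $\operatorname{span}(u_r,\dots,u_s)$ has trace $p+1$. So this span contains a unit vector $u$ with a coordinate $u(i)$ satisfying $u(i)^2\ge(p+1)/s$. Let $u'$ be $u$ with that coordinate deleted. Since $\|Wu\|\le\eta$,
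$$\bigl\|W^{(i)}u'+u(i)\,(X^{(i)})^TAx_i\bigr\|\le\eta .$$
Also $\|Q_i^TW^{(i)}\|=\sigma_r(W^{(i)})\le\eta$. Multiplying by $Q_i^T$ gives $|u(i)|\,\|B_i^Tx_i\|\le2\eta$. By (G3), $\sigma_\ell(B_i)\lesssim\eta$.

Take the span of the right singular vectors of $B_i$ numbered $\ell,\dots,p$. Map it by $Q_i$ and insert a zero in coordinate $i$. This gives a subspace of $\mathbb R^s$ of dimension $p-\ell+1=s-k+1$, whose unit vectors $v$ satisfy
$$\|AXv\|\lesssim\eta,\qquad|v^TWv|\le\eta. \tag{18}$$
In particular, $\sigma_k(AX)\lesssim\eta$. Fix one such $v$.

**Step 2: $\eta$ dominates the tail.** By (G1),
$$\|R'\|\le\sigma_k(A)\le\kappa\,\sigma_k(V_k^TAX)\le\kappa\,\sigma_k(AX)\lesssim\eta .$$

Put $\varphi=\|R'\|_F/\sqrt s$. Event (G2) for $R'^2$ gives
$$\|X^TR'^2X-\varphi^2I\|\le\kappa\bigl(\|R'\|\varphi+\|R'\|^2\bigr).$$
Evaluate this at $v$, using $\|R'Xv\|\le\|AXv\|\lesssim\eta$. We get $\varphi^2\lesssim\eta^2+\eta\varphi$, so $\varphi\lesssim\eta$. The same display then gives $\|R'X\|\lesssim\eta$.

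By (G2) for $R'$, the matrix $X^TR'X$ is within distance $\lesssim\eta$ of a multiple of the identity. By (18) and (G1),
$$|v^TX^TR'Xv|=\bigl|v^TWv-(V_k^TXv)^TV_k^TAXv\bigr|\lesssim\eta .$$
So that multiple is also $\lesssim\eta$ in modulus, and $\|X^TR'X\|\lesssim\eta$.

By (G1) and Weyl's inequality,
$$\sigma_r(A)\le\kappa^2\sigma_r(X^T[A]_kX)\le\kappa^2\bigl(\eta+\|X^TR'X\|\bigr)\lesssim\eta .$$
In particular, $\eta>0$. The matrix $R-R'$ is supported on the range of $V_k$ and has norm at most $\sigma_r(A)$. With $W'=X^TRX$, (G1) therefore gives
$$\|RX\|\lesssim\eta,\qquad\|W'\|\lesssim\eta. \tag{19}$$

**Step 3: the error.** By (2), (G4) and the Cauchy–Schwarz inequality,
$$\|W'\|_*\le\kappa\tau,\qquad\|RX\|_*\le\bigl\||R|^{1/2}\bigr\|_F\,\bigl\||R|^{1/2}X\bigr\|_F\le\sqrt\kappa\,\tau. \tag{20}$$

Let $L=V_r(X^TV_r)^\dagger$. Then $\|L\|\le\kappa$ and $LX^TV_r=V_r$. Hence
$$[A]_r=L(W-W')L^T,\qquad AX=LW+\Delta,\quad\text{where }\Delta=RX-LW' .$$
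By (19) and (20), $\|\Delta\|\lesssim\eta$ and $\|\Delta\|_*\lesssim\tau$. For $j\le r$ we obtain $\|y_j\|\le\kappa|\theta_j|+\|\Delta\|\lesssim|\theta_j|$. Thus $\Gamma\lesssim1$.

Let $P$ project onto $u_1,\dots,u_r$. Expanding $\widehat A=(LW+\Delta)[W]_r^\dagger(LW+\Delta)^T$ gives
$$A-\widehat A=R+L\bigl(W-[W]_r-W'\bigr)L^T-LP\Delta^T-\Delta PL^T-\Delta[W]_r^\dagger\Delta^T .$$
Since $W-W'$ has rank at most $r$, we have $\|W-[W]_r\|_*\le\|W'\|_*$. Also $\|\Delta[W]_r^\dagger\|\le\|\Delta\|/\eta\lesssim1$. So every term has nuclear norm $\lesssim\tau$, and $\Xi\lesssim1$. ∎

### 5.2 Parts (a) and (b)

Part (a) is Proposition 9 with $x=\kappa^C$. For $s\ge s_0$, integrating the same tail bound gives $\mathbb E\Gamma^4+\mathbb E\,\Xi^2\le C$.

Define $\Psi$ as in §4.5 with $\lambda=\tau/r$, and let $\varepsilon=\|\Psi(XX^T-I)\Psi\|$. This random variable is almost surely positive, and (F3) gives $\mathbb E\varepsilon^2\le Cr/s$.

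If $\varepsilon\le1/3$, then $X$ is an $(\varepsilon,\varepsilon\tau/r)$-embedding. Theorem 3(a) is deterministic, so we may apply it with $\gamma=\max(3,\Gamma)$. For this choice $\mathcal I=\{1,\dots,r\}$, and we get $\Xi\le1+(178+\Gamma^2)\varepsilon$. If $\varepsilon>1/3$, then trivially $\Xi\le3\varepsilon\,\Xi$. In both cases,
$$\Xi\le1+\varepsilon\,(178+\Gamma^2+3\,\Xi).$$
The Cauchy–Schwarz inequality gives $\mathbb E\,\Xi\le1+C\sqrt{r/s}$. ∎

### 5.3 Part (c)

Let $\delta=\frac13\sqrt{r/s}$ and $A=\operatorname{diag}((1+\delta)I_r,\,I_r)$, so $\tau=r$. Let $P$ project onto $r$ dominant eigenvectors of $K=A^{1/2}XX^TA^{1/2}$. Let $\Pi$ project onto the first $r$ coordinates. Then $\widehat A=A^{1/2}PA^{1/2}$, and
$$\|A-\widehat A\|_*=\operatorname{tr}\bigl(A(I-P)\bigr)=r+\frac\delta2\|P-\Pi\|_F^2 .$$
It suffices to prove $\mathbb E\|P-\Pi\|_F^2\ge cr$.

Split $X$ into two $r\times s$ blocks $X_1,X_2$, and split $K$ accordingly. Let $\xi_j$ be the singular values of $X_1X_2^T$. Given $X_1$, the columns of this matrix are independent Gaussian vectors with covariance $\Omega=X_1X_1^T/s$. Since $\mathbb E\operatorname{tr}\Omega^2=r(r+s+1)/s^3\le3r/s^2$,
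$$\mathbb E\sum_j\xi_j^2=\frac{r^2}s,\qquad\mathbb E\sum_j\xi_j^4=\mathbb E\bigl[r(r+1)\operatorname{tr}\Omega^2+r(\operatorname{tr}\Omega)^2\bigr]\le\frac{9r^3}{s^2}.$$
Hölder's inequality gives
$$\mathbb E\|K_{12}\|_*\ge\mathbb E\sum_j\xi_j\ge\frac{(r^2/s)^{3/2}}{(9r^3/s^2)^{1/2}}=r\delta .$$

Let $O$ be the orthogonal polar factor of $K_{12}$. Comparing $P$ with the rank-$r$ projector $\frac12\begin{pmatrix}I&O\\O^T&I\end{pmatrix}$ gives $\operatorname{tr}(PK)\ge\frac12\operatorname{tr}K+\|K_{12}\|_*$. Since $\operatorname{tr}(P-\Pi)=0$,
$$\mathbb E\operatorname{tr}\bigl((P-\Pi)(K-I)\bigr)\ge\mathbb E\|K_{12}\|_*-\tfrac12\mathbb E(\operatorname{tr}K_{11}-\operatorname{tr}K_{22})\ge\frac{r\delta}2 .$$
On the other hand,
$$\mathbb E\|K-I\|_F^2=r\delta^2+\frac{(\operatorname{tr}A)^2+\operatorname{tr}A^2}{s}\le Cr\delta^2 .$$
The Cauchy–Schwarz inequality now gives $\mathbb E\|P-\Pi\|_F^2\ge cr$. ∎

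## 6. Scope and remaining questions

All results are in exact arithmetic, and the constants are not optimized.

Our column selection rules read all of $A$. Any relative-error method must read $\Omega(n^2)$ entries in the worst case, because for $r=2$ it must recover $e_ie_j^T+e_je_i^T$ exactly.

Three questions are not settled here:

- whether $\rho^2$ in Theorem 1 can be replaced by $\rho$, which matters only when $s/r\to1$;
- whether the distribution in Theorem 1(b) can be sampled efficiently;
- whether the test in Theorem 3(a) can be dropped for sparse or trigonometric sketches, as it can for Gaussian ones.

## References

1. Y. Nakatsukasa, T. Park. Randomized low-rank approximation for symmetric indefinite matrices. arXiv:2212.01127.
2. Y. Chen, Y. Nakatsukasa, A. Narendran, T. Park. Nyström method for symmetric indefinite matrices. arXiv:2608.20531.
3. R. Bhattacharjee, C. Musco, D. Rutkowski. Sublinear time eigenvector approximation via column sampling. arXiv:2608.00840.
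4. E. Epperly, D. Kressner, Y. Nakatsukasa. Randomized algorithms in numerical linear algebra for scientific computing. arXiv:2610.38157.
5. S. Wang, A. Gittens, M. Mahoney. Scalable kernel k-means clustering with Nyström approximation: relative-error bounds. arXiv:1706.02803.
6. A. Deshpande, L. Rademacher, S. Vempala, G. Wang. Matrix approximation and projective clustering via volume sampling. *Theory of Computing* 2 (2006).
7. V. Guruswami, A. K. Sinop. Optimal column-based low-rank matrix reconstruction. SODA 2012.
8. J. Tropp, A. Yurtsever, M. Udell, V. Cevher. Fixed-rank approximation of a positive-semidefinite matrix from streaming data. arXiv:1706.05736.
9. M. Cohen, S. Elder, C. Musco, C. Musco, M. Persu. Dimensionality reduction for k-means clustering and low rank approximation. STOC 2015.
10. M. Cohen, J. Nelson, D. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP 2016; full version arXiv:1507.02268.
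11. M. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. SODA 2017.
12. S. Goreinov, E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. *Contemp. Math.* 280 (2001).
13. V. Mehrmann, F. Poloni. Doubling algorithms with permuted Lagrangian graph bases. *SIAM J. Matrix Anal. Appl.* 33 (2012).
14. M. Ullrich. Skeleton approximation in the Chebyshev norm and Hilbert numbers. arXiv:2612.08098.
15. N. Zamarashkin, A. Osinsky. On the existence of a nearly optimal skeleton approximation of a matrix in the Frobenius norm. *Doklady Math.* 97 (2018).
16. Z. D. Bai. Convergence rate of expected spectral distributions of large random matrices. Part I. Wigner matrices. *Ann. Probab.* 21 (1993).
17. V. Koltchinskii, K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23 (2017).
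18. N. Halko, P.-G. Martinsson, J. Tropp. Finding structure with randomness. *SIAM Review* 53 (2011).
19. J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8 (2015).
20. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
21. L. Erdős, B. Schlein, H.-T. Yau. Wegner estimate and level repulsion for Wigner random matrices. *Int. Math. Res. Not.* (2010).
22. K. Clarkson, D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
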